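\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{{\sf T}}
\newcommand{\EHA}{{\sf E\mbox{-}HA}^\omega}
\newcommand{\BR}{{\sf BR}}
\newcommand{\sBR}{{\sf sBR}}
\newcommand{\sBI}{{\sf sBI}}
\newcommand{\FAN}{{\sf FAN}}
\newcommand{\Sp}{{\sf sp}}
\newcommand{\Ht}{{\sf Ht}}
\newcommand{\modcont}{\mathcal{C}^\omega}
\newcommand{\dom}{{\rm dom}}
\newcommand{\lev}{{\rm level}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\seg}[2]{[#1](#2)}
\newcommand{\ret}{\lhd}

\begin{document}

\title{Symmetric and Spector Bar Recursion are Equivalent Type by Type}
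\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliva and Powell proved that their symmetric bar recursion over finite partial functions is equivalent, as a schema over all types, to Spector's bar recursion. Their definition of the symmetric recursor raises the type level, and is verified by a form of bar induction. We show that neither is needed: for all finite types $X$ and $R$, the recursors $\sBR_{X,R}$ and $\BR_{X,R}$ are primitive recursive in each other, provably in Heyting arithmetic $\EHA$. This remains true when $X$ is the type of Booleans. As a consequence, Schwichtenberg's closure theorem holds for symmetric bar recursion. We then determine, in the continuous functionals, the strength of symmetric bar recursion over every discrete index type. It is either primitive recursive, or equivalent to Spector's bar recursion, or equivalent to Spector's bar recursion together with the fan functional.
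\end{abstract}

\section{Introduction}
\label{sec-intro}

Bar recursion was introduced by Spector \cite{Spector} in 1962 to carry G\"odel's functional interpretation from arithmetic to analysis. It is a family of recursors $\BR_{X,R}$, where $X$ is the type over which the recursion branches and $R$ is the type of its result. These types matter. Branching over the Booleans suffices to interpret weak K\"onig's lemma \cite{Howard81}. G\"odel's system $\T$ is closed under the rule of bar recursion when $X$ has level $0$ or $1$ \cite{Schwichtenberg}, and this fails at higher levels (see \cite{OS}). A comparison between two forms of bar recursion is therefore most informative when it preserves types.

Oliva and Powell \cite{OP} introduced a \emph{symmetric} bar recursor $\sBR_{X,R}$, which extends a finite partial function at whichever point its control functional requests, and used it to interpret countable choice. They compared it with Spector's recursor as follows \cite[Section 5]{OP}.
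\begin{itemize}
\item $\BR_{X,R}$ is definable from $\sBR_{X\times\BB,R}$, provably in $\EHA$.
\item $\sBR_{X,R}$ is definable from $\BR_{Y,R}$, where $Y=X^\dagger\times(X^\dagger\to X\to R)$, provably in $\EHA+\sBI$.
\end{itemize}
Here $X^\dagger$ is the type of finite partial functions from $\NN$ to $X$, and $\sBI$ is a principle of bar induction which they derive from classical dependent choice. The level of $Y$ is $\max\{\lev(X)+1,\lev(R)\}$, so it always exceeds that of $X$. To our knowledge this is the sharpest comparison in the literature. Our main result removes both changes of type, and the bar induction.

\begin{theorem}\label{thm-main}
Let $X$ be any type built from $\NN$ and $\BB$, and let $R$ be any type built from $\NN$ (or, more generally, any numerical type in the sense of Section \ref{sec-prelim}). Then $\BR_{X,R}$ and $\sBR_{X,R}$ are primitive recursively definable from each other, provably in $\EHA$.
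\end{theorem}

To define $\sBR$ we run Spector's recursor on the sequence of values supplied so far, listed in the order in which they were requested. There are two obstacles. The first is to find a control functional which does not stop this recursion too early. This means computing a bound on the length of each branch of the symmetric recursion, and in Section \ref{sec-bound} we do so with $\BR_{X,\NN}$ alone. The second is that a partial function can be reached along several histories, and the natural proof that they all give the same value is a bar induction. In Section \ref{sec-equiv} we avoid it by selecting a canonical history and redirecting all the others to it by an ordinary primitive recursion.

Oliva and Powell also proposed a recursor $\sBR[D]$ whose partial functions are indexed by an arbitrary discrete type $D$, such as $\BB^\NN\to\NN$. They argued informally that it exists in the continuous functionals, and left its study open \cite[Section 6.1]{OP}. In Section \ref{sec-discrete} we find exactly how far the equivalence extends in this direction.

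Interdefinability results for bar recursors over sequences were obtained by Bezem \cite{Bezem}, who works without bar induction, and by Berger, Escard\'o and Oliva \cite{BO,EO}. Recursion over a decidable bar is studied by Oliva and Steila \cite{OS}. The chains of Section \ref{sec-bound} are close relatives of the learning processes generated by update procedures, whose termination was analysed by Avigad \cite{Avigad} and Aschieri \cite{Aschieri}. More specific debts are recorded where they arise.

\subsection{Preliminaries}
\label{sec-prelim}

As in \cite{OP}, our base theory is extensional Heyting arithmetic $\EHA$, whose terms are those of $\T$ (see \cite{Kohlenbach,Troelstra}). Types are generated from $\NN$ and $\BB=\{0,1\}$ by $\times$ and $\to$. A type is \emph{Boolean} if $\NN$ does not occur in it. It is \emph{numerical} if it is $\NN$, a product with a numerical factor, or a function type with numerical codomain. We also use the definable types $X^\ast$ of finite sequences and $X^\dagger$ of finite partial functions. Two elements of $X^\dagger$ are equal when they have the same domain and the same values, so a partial function does not remember the order in which it was built.

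A recursor $G$ is \emph{definable} from a recursor $F$ if some closed term of $\T+F$ satisfies the defining equation of $G$, provably in $\EHA$ together with the defining equation of $F$. Until Section \ref{sec-closure} all our arguments are of this kind. In particular, case distinctions and proofs by contradiction are applied only to decidable statements.

We write $X\ret Y$, and call $X$ a \emph{retract} of $Y$, if there are closed terms $e\colon X\to Y$ and $r\colon Y\to X$ of $\T$ for which $r(e(x))=x$ is provable. Retracts are preserved by $\times$ and by $\to$ in both arguments. A factor is a retract of a product, and $Z\ret(Y\to Z)$. Hence $\NN\ret R$ for every numerical $R$. Similarly, each type $X$ has, besides its zero object $\zero_X$, an element $\one_X$ and a test $\tau\colon X\to\BB$ with $\tau(\zero_X)=0$ and $\tau(\one_X)=1$. Thus $\BB\ret X$.

\subsection{Notation}

We follow \cite{OP} where possible.
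\begin{itemize}
\item \emph{Sequences.} We write $|s|$ for length, $\ast$ for concatenation, and $\seg{\alpha}{n}$ for $\pair{\alpha(0),\ldots,\alpha(n-1)}$.
\item \emph{Partial functions.} We write $u\sqsubseteq v$ if the partial or total function $v$ extends $u$, and $u|_A$ for the restriction of $u$ to $A$. The update $u\oplus(n,x)$ adds the value $x$ at $n$ if $n\notin\dom(u)$, and is $u$ otherwise.
\item \emph{Extensions.} The sequences $\hat s,\hat u\colon X^\NN$ are obtained by filling undefined positions with $\zero_X$. We abbreviate $\varphi(\hat u)$ to $\hat\varphi(u)$, and likewise for $s$.
\item \emph{Sets.} Sets are identified with their characteristic functions, and a finite $A\subset\NN$ has code $\sum_{a\in A}2^a$. For $\alpha\colon X^\NN$ and $\delta\colon\BB^\NN$, the sequence $\alpha\cdot\delta$ agrees with $\alpha$ where $\delta$ is $1$, and is $\zero_X$ elsewhere.
\item \emph{Bounded search.} The number $\mu i\leq n\,.\,P(i)$ is the least $i\leq n$ with $P(i)$, or $n$ if there is none.
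\end{itemize}

\subsection{The two recursors}

Given a control functional $\varphi\colon X^\NN\to\NN$, call $u\colon X^\dagger$ \emph{terminal} if $\hat\varphi(u)\in\dom(u)$. The defining equations are
\begin{align*}
\BR^{h,b,\varphi}_{X,R}(s)&=_R\begin{cases}b(s)&\text{if }\hat\varphi(s)<|s|\\ h_s(\lambda x\,.\,\BR^{h,b,\varphi}_{X,R}(s\ast x))&\text{otherwise,}\end{cases}\\[1mm]
\sBR^{h,b,\varphi}_{X,R}(u)&=_R\begin{cases}b(u)&\text{if $u$ is terminal}\\ h_u(\lambda x\,.\,\sBR^{h,b,\varphi}_{X,R}(u\oplus(\hat\varphi(u),x)))&\text{otherwise.}\end{cases}
\end{align*}
In the first, $h\colon X^\ast\to(X\to R)\to R$ and $b\colon X^\ast\to R$. In the second, $X^\ast$ is replaced by $X^\dagger$. We record two standard facts.

\begin{lemma}\label{lem-retract}
Suppose that $X\ret X'$ via $e,r$ with $r(\zero)=\zero$, and that $R\ret R'$ via $e',r'$. Then $\sBR_{X,R}$ is definable from $\sBR_{X',R'}$, and $\BR_{X,R}$ is definable from $\BR_{X',R'}$.
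\end{lemma}

\begin{proof}
Let $e$ and $r$ act entrywise, and put
\[
\varphi'(\gamma):=\varphi(r\gamma),\qquad b'(u):=e'(b(ru)),\qquad h'_u(p):=e'(h_{ru}(r'\circ p\circ e)).
\]
Since $r(\zero)=\zero$ we have $\hat\varphi'(eu)=\hat\varphi(u)$. Also $e(u\oplus(n,x))=eu\oplus(n,ex)$. A single unfolding now shows that $\lambda u\,.\,r'(\sBR^{h',b',\varphi'}(eu))$ satisfies the equation of $\sBR^{h,b,\varphi}$. The same definitions work for $\BR$.
\end{proof}

The next lemma is the argument of Howard and Kreisel \cite{Howard68}, which was adapted to $\sBR$ in \cite[Proposition 2.8]{OP}. The \emph{orbit} of $\theta\colon\BB^\NN\to\NN$ is the sequence of finite sets $A_0:=\emptyset$, $A_{i+1}:=A_i\cup\{\theta(A_i)\}$.

\begin{lemma}\label{lem-HK}
\begin{enumerate}[(a)]
\item There is a term $\Sp(\varphi,\alpha)$ of $\T+\BR_{X,\NN}$ which is provably the least $i$ with $\hat\varphi(\seg{\alpha}{i})<i$.
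\item There is a term $\Lambda(\theta)$ of $\T+\sBR_{\BB,\NN}$ which is provably the least $i$ such that $\theta(A_i)\in A_i$ in the orbit of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b=0$. In (a) take $h_s(p)=1+p(\alpha(|s|))$, and let $\beta(i)$ be the value of the recursor at $\seg{\alpha}{i}$. In (b) take $h_u(p)=1+p(1)$, and let $\beta(i)$ be its value at the partial function which is $1$ on $A_i$. If $P(i)$ is the condition in question, then $\beta(i)=0$ when $P(i)$ holds, and $\beta(i)=1+\beta(i+1)$ otherwise. By induction, $\beta(0)=i+\beta(i)$ whenever $P$ fails below $i$. So $P$ holds at some $i\leq\beta(0)$, and the least such $i$ equals $\beta(0)$.
\end{proof}

\section{Bounding the branches of symmetric bar recursion}
\label{sec-bound}

Throughout this section $X$ is an arbitrary type and $\varphi\colon X^\NN\to\NN$.

\begin{definition}
A \emph{$\varphi$-chain} is a sequence $u_0\sqsubseteq u_1\sqsubseteq\cdots$ in $X^\dagger$ such that $n_i:=\hat\varphi(u_i)$ lies in $\dom(u_{i+1})$ for every $i$. It \emph{halts at $i$} if $u_i$ is terminal.
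\end{definition}

Every sequence of recursive calls made by $\sBR$ gives such a chain.

\begin{theorem}\label{thm-bound}
There is a term $L$ of $\T+\BR_{X,\NN}$ such that, provably in $\EHA+\BR_{X,\NN}$, every $\varphi$-chain $u$ halts at some $i\leq L(\varphi,u)$.
\end{theorem}

The proof has three steps. We first locate a halting point, given a sufficiently good guess at the time when each number enters the domain of the chain. We then approximate limits of increasing sequences in $X^\dagger$. Finally we use $\varphi$ itself to turn such an approximation into a guess. Fix a $\varphi$-chain $u$.

\subsection{A halting criterion}

Say that $g\colon\NN\to\NN$ is \emph{correct up to stage $m$} if $k\in\dom(u_{g(k)})$ for every $k\in\dom(u_m)$. The following lemma is a finitary form of the diagonal argument in \cite[Theorem 2.10]{OP}, where a function correct at all stages is supplied by classical countable choice.

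\begin{lemma}\label{lem-criterion}
There is a term $I(g)$ of $\T+\BR_{X,\NN}$, with parameters $\varphi$ and $u$, such that if $g$ is correct up to stage $I(g)+1$ then the chain halts at $I(g)$.
\end{lemma}

\begin{proof}
Let $\bar g(j):=\max_{k\leq j}g(k)$, and define $d_g\colon X^\NN\to X^\NN$ by
\[
d_g(\delta)(j):=\hat u_{\bar g(c)}(j),\qquad\text{where } c=\mu k\leq j\,.\,\tau(\delta(k))=0.
\]
Put $N:=\Sp(\varphi\circ d_g,\lambda k\,.\,\one_X)$ and $I:=I(g):=\bar g(N)$. If $\delta$ consists of $N$ copies of $\one_X$ followed by zeros, then $c=\min\{j,N\}$. Hence
\begin{equation}\label{eq-gamma}
\varphi(\gamma)<N,\qquad\text{where }\gamma(j):=\hat u_{\bar g(\min\{j,N\})}(j).
\end{equation}
Suppose that $g$ is correct up to stage $I+1$. We claim that $\gamma=\hat u_I$. For $j\geq N$ the two agree by definition. For $j<N$ we have $\gamma(j)=\hat u_{\bar g(j)}(j)$ and $u_{\bar g(j)}\sqsubseteq u_I$. If $j\notin\dom(u_I)$, both sides are $\zero_X$. If $j\in\dom(u_I)$, correctness gives $j\in\dom(u_{g(j)})\subseteq\dom(u_{\bar g(j)})$, and again they agree.

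It follows from (\ref{eq-gamma}) that $n_I<N$, so $g(n_I)\leq I$. Since $n_I\in\dom(u_{I+1})$, correctness gives $n_I\in\dom(u_{g(n_I)})\subseteq\dom(u_I)$.
\end{proof}

\subsection{Approximating a limit}

The next lemma is Spector's construction \cite{Spector}, applied to the usual realizer of $\Sigma^0_1$ excluded middle (cf.\ \cite[Chapter 11]{Kohlenbach}). We give the proof in order to check that result type $\NN$ suffices.

\begin{lemma}\label{lem-limit}
There is a term $Q(w,q)$ of $\T+\BR_{X,\NN}$ with the following property. If $w_0\sqsubseteq w_1\sqsubseteq\cdots$ in $X^\dagger$ and $q\colon X^\NN\to\NN$, then there is an $\alpha\colon X^\NN$ such that
\begin{enumerate}[(i)]
\item $q(\alpha)=Q(w,q)$ and $w_{q(\alpha)}\sqsubseteq\alpha$;
\item $\alpha(a)=\zero_X$ whenever $a$ lies in none of the sets $\dom(w_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G:=\BR^{h,b,\psi}_{X,\NN}$, where
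\[
\psi(\alpha):=\max(\dom(w_{q(\alpha)})\cup\{0\}),\qquad b(s):=q(\hat s),\qquad h_s(p):=p(\hat w_{p(\zero)}(|s|)),
\]
and put $Q:=G(\pair{})$. Define $\sigma\colon X^\NN$ by course-of-values recursion:
\[
\sigma(a):=\hat w_{m_a}(a),\qquad\text{where }m_a:=G(\seg{\sigma}{a}\ast\zero).
\]
Let $l:=\Sp(\psi,\sigma)$ and $\alpha:=\widehat{\seg{\sigma}{l}}$. Then (ii) is immediate. For $a<l$ the equation of $G$ gives $G(\seg{\sigma}{a})=G(\seg{\sigma}{a+1})$, and at $l$ it gives $G(\seg{\sigma}{l})=q(\alpha)$. Therefore
\begin{equation}\label{eq-play}
G(\seg{\sigma}{a})=Q=q(\alpha)\qquad\text{for all }a\leq l.
\end{equation}
Let $a\in\dom(w_Q)$. Then $a\leq\psi(\alpha)<l$. If $a\notin\dom(w_{m_a})$ then $\sigma(a)=\zero$, so $m_a=G(\seg{\sigma}{a+1})=Q$ by (\ref{eq-play}), a contradiction. Hence $a\in\dom(w_{m_a})$, and since $w$ is increasing, $\alpha(a)=w_{m_a}(a)=w_Q(a)$.
\end{proof}

\subsection{Coding stages by states}

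When $X=\NN$ we could now apply Lemma \ref{lem-limit} directly to the entry times. In general we cannot read an arbitrary number back from an element of $X$. However, as long as the chain has not halted, $\varphi$ takes large values on it. We can therefore store a state of the chain in place of a stage, and recover an upper bound for that stage by applying $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm-bound}]
For each $t$, let $c_t:=u_i$ for the least $i\leq t$ at which $n_i$ attains the value $\max\{n_0,\ldots,n_t\}$. If the chain does not halt at $j$, then $n_i\neq n_j$ for all $i<j$, because $n_i\in\dom(u_j)$. Among $t+1$ distinct numbers one is at least $t$, so
\begin{equation}\label{eq-large}
\hat\varphi(c_t)\geq t\quad\text{if the chain halts at no $i\leq t$.}
\end{equation}
For $k\in\dom(u_m)$ let $t(k)\leq m$ be the least $t$ with $k\in\dom(u_t)$. This does not depend on $m$. Fix a primitive recursive bijection $J\colon\NN^2\to\NN$, and let $w_m$ be the finite partial function given by
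\[
w_m(J(k,j)):=c_{t(k)}(j)\qquad\text{for }k\in\dom(u_m)\text{ and }j\in\dom(c_{t(k)}).
\]
Then $w_m\sqsubseteq w_{m+1}$. Define
\[
g_\alpha(k):=\varphi(\lambda j\,.\,\alpha(J(k,j))),\qquad q(\alpha):=I(g_\alpha)+1,\qquad L:=L(\varphi,u):=Q(w,q).
\]
Suppose that the chain halts at no $i\leq L$. Take $\alpha$ as in Lemma \ref{lem-limit}, so that $L=I(g_\alpha)+1$, and let $k\in\dom(u_L)$. For $j\in\dom(c_{t(k)})$ we have $\alpha(J(k,j))=c_{t(k)}(j)$ by (i). For all other $j$ we have $\alpha(J(k,j))=\zero_X$ by (ii). By extensionality and (\ref{eq-large}),
\[
g_\alpha(k)=\hat\varphi(c_{t(k)})\geq t(k),
\]
and so $k\in\dom(u_{g_\alpha(k)})$. Thus $g_\alpha$ is correct up to stage $I(g_\alpha)+1$. By Lemma \ref{lem-criterion} the chain halts at $I(g_\alpha)<L$, a contradiction.
\end{proof}

The symmetric form ${\sf sSpec}_X$ of Spector's condition \cite{OP} says that, for all $\varphi$ and $\alpha\colon X^\NN$, the chain $u_0=\emptyset$, $u_{i+1}=u_i\oplus(n_i,\alpha(n_i))$ halts. It already follows from binary bar recursion.

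\begin{corollary}
$\EHA+\BR_{\BB,\NN}\vdash{\sf sSpec}_X$ for every type $X$.
\end{corollary}

\begin{proof}
Let $\theta(\delta):=\varphi(\alpha\cdot\delta)$, and let $u'_i\colon\BB^\dagger$ be constantly $1$ on $\dom(u_i)$. Then $\hat\theta(u_i')=n_i$, so $u'$ is a $\theta$-chain which halts exactly where $u$ does. Apply Theorem \ref{thm-bound} at type $\BB$.
\end{proof}

\section{Equivalence of $\BR_{X,R}$ and $\sBR_{X,R}$}
\label{sec-equiv}

We now prove the two halves of Theorem \ref{thm-main}. Throughout, $X$ is arbitrary and $R$ is numerical.

\subsection{$\BR_{X,R}$ is definable from $\sBR_{X,R}$}

\begin{theorem}\label{thm-BR}
$\BR_{X,R}$ is definable from $\sBR_{X,R}$.
\end{theorem}

Updating $u$ at $\hat\varphi(u)$ with the value $\zero_X$ does not change $\hat u$, and so always produces a terminal state. A direct simulation of $\BR$ therefore needs some spare room in $X$. There is room whenever $X$ is not Boolean.

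\begin{lemma}\label{lem-room}
If $X$ is not Boolean, then $X\times\BB\ret X$ with $r(\zero)=\zero$.
\end{lemma}

\begin{proof}
Induction on $X$. For $\NN$ use $e(n,c)=2n+c$. For a product apply the hypothesis to a factor which is not Boolean. For $X=Y\to Z$ use
\[
X\times\BB\ret(Y\to Z\times\BB)\ret X\qquad\text{or}\qquad X\times\BB\ret(Y\times\BB\to Z)\ret X,
\]
according as $Z$ or $Y$ is not Boolean. The retractions onto $X\times\BB$ here are $f\mapsto(\pi_0\circ f,\pi_1f(\zero))$ and $f\mapsto(\lambda y\,.\,f(y,0),\tau(f(\zero,1)))$. The other two are compositions with maps given by the hypothesis. All of them send $\zero$ to $\zero$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-BR} when $X$ is not Boolean]
By Lemmas \ref{lem-retract} and \ref{lem-room} we have $\sBR_{X\times\BB,R}$, and we can use the construction of \cite[Theorem 5.1]{OP}, which we recall. Represent $s$ by the partial function $\eta s$ with values $(s_i,1)$ for $i<|s|$, and let $\eta'u:=\seg{\pi_0\circ\hat u}{|\dom(u)|}$, so that $\eta'\eta s=s$. Put
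\[
\varphi'(\gamma):=\mu i\leq\varphi(\pi_0\circ\gamma)\,.\,\pi_1\gamma(i)=0,\qquad b'(u):=b(\eta'u),\qquad h'_u(p):=h_{\eta'u}(\lambda x\,.\,p(x,1)).
\]
Then $\hat\varphi'(\eta s)=\min\{\hat\varphi(s),|s|\}$. So $\eta s$ is terminal for $\varphi'$ exactly when $\hat\varphi(s)<|s|$, and otherwise its update with $(x,1)$ is $\eta(s\ast x)$. Hence $\lambda s\,.\,\sBR^{h',b',\varphi'}(\eta s)$ satisfies the equation of $\BR^{h,b,\varphi}$.
\end{proof}

For Boolean $X$ we need another idea. Indeed $\sBR_{\BB,R}$ has only one nontrivial branch from each state, whereas $\BR_{\BB,R}$ explores a binary tree. We use that one branch to compute the height of the tree, following the leftmost-path proof of K\"onig's lemma.

\begin{proof}[Proof of Theorem \ref{thm-BR} when $X$ is Boolean]
Provably, $X$ has decidable equality and finitely many elements, each given by a closed term. We order them, and identify $X^\ast$ with $\NN$. By Lemma \ref{lem-retract} we have $\sBR_{\BB,\NN}$, and hence $\Lambda$.

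\emph{Step 1: defining $\Sp$} (cf.\ \cite[Theorem 2.9]{OP}). Given $\varphi$ and $\alpha$, let $\theta(\delta):=\mu i\leq\varphi(\alpha\cdot\delta)\,.\,\delta(i)=0$. Suppose that $\hat\varphi(\seg{\alpha}{m})\geq m$ for all $m\leq\Lambda(\theta)$. By induction the orbit of $\theta$ satisfies $A_m=\{0,\ldots,m-1\}$ and $\theta(A_m)=m$ for these $m$, which contradicts the property of $\Lambda(\theta)$. So $\Sp(\varphi,\alpha)$ is given by a search bounded by $\Lambda(\theta)$.

\emph{Step 2: bounding the height.} Define decidable predicates, monotone in $m$, by
\[
\Ht_0(s):\equiv\hat\varphi(s)<|s|,\qquad\Ht_{m+1}(s):\equiv\Ht_0(s)\vee\forall x\,\Ht_m(s\ast x).
\]
Fix $s$. For a set $\delta\subseteq X^\ast$, let $\alpha_\delta$ be the path which begins with $s$ and, having reached $t$, continues with the first $x$ such that $t\ast x\notin\delta$, or with $\zero$ if there is no such $x$. Let $\theta_s(\delta)$ be the shortest $t=\seg{\alpha_\delta}{n}$ with $n\geq|s|$ such that
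\begin{equation}\label{eq-dead}
\Ht_0(t)\vee\forall x\,(t\ast x\in\delta).
\end{equation}
There is one with $n\leq\Sp(\lambda\alpha\,.\,\max\{\varphi(\alpha),|s|\},\alpha_\delta)$, so $\theta_s$ is given by a term. Let $(A_i)$ be its orbit and let $m(s):=\Lambda(\theta_s)$. By (\ref{eq-dead}) and induction on $i$, every $t\in A_i$ satisfies $\Ht_i(t)$.

Now let $\delta=A_{m(s)}$, so that $t:=\theta_s(\delta)$ belongs to $\delta$. If $|t|>|s|$, then the predecessor of $t$ on $\alpha_\delta$ fails (\ref{eq-dead}), so $t$ was chosen outside $\delta$. This is impossible. Hence $t=s$, and $\Ht_{m(s)}(s)$ holds.

\emph{Step 3: the recursor.} Define by primitive recursion
\[
B_0(s):=b(s),\qquad B_{m+1}(s):=\begin{cases}b(s)&\text{if }\Ht_0(s)\\h_s(\lambda x\,.\,B_m(s\ast x))&\text{otherwise,}\end{cases}
\]
and put $F(s):=B_{m(s)}(s)$. By induction on $m$, if $\Ht_m(s)$ and $m'\geq m$ then $B_{m'}(s)=B_m(s)$. Consequently $F(s)=B_m(s)$ whenever $\Ht_m(s)$. If $\hat\varphi(s)<|s|$, then $F(s)=b(s)$. Otherwise $m(s)=k+1$ for some $k$, and $\Ht_k(s\ast x)$ holds for all $x$, so
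\[
F(s)=h_s(\lambda x\,.\,B_k(s\ast x))=h_s(\lambda x\,.\,F(s\ast x)).\qedhere
\]
\end{proof}

\subsection{$\sBR_{X,R}$ is definable from $\BR_{X,R}$}

\begin{theorem}\label{thm-sBR}
$\sBR_{X,R}$ is definable from $\BR_{X,R}$.
\end{theorem}

Fix parameters $h,b,\varphi$ for $\sBR_{X,R}$. By Lemma \ref{lem-retract} we have $\BR_{X,\NN}$, and hence the bound $L$. For $v\colon X^\dagger$ and $s\colon X^\ast$, the state reached from $v$ by supplying the values $s$ is
\[
v[\pair{}]:=v,\qquad v[s\ast x]:=v[s]\oplus(\hat\varphi(v[s]),x).
\]
Call $s$ \emph{live for $v$} if $v[t]$ is not terminal for any proper initial segment $t$ of $s$. Define a control functional by
\[
\omega_v(\alpha):=L(\varphi,\lambda i\,.\,v[\seg{\alpha}{i}]).
\]

\begin{lemma}\label{lem-live}
Let $G=\BR^{H,\zero,\omega_v}_{X,R}$, with $H$ arbitrary. If $s$ is live for $v$, then $G(s)=H_s(\lambda x\,.\,G(s\ast x))$.
\end{lemma}

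\begin{proof}
The sequence $\lambda i\,.\,v[\seg{\hat s}{i}]$ is a $\varphi$-chain. It halts at no $i<|s|$, but by Theorem \ref{thm-bound} it halts at some $i\leq\omega_v(\hat s)$. Hence $\omega_v(\hat s)\geq|s|$.
\end{proof}

This solves the equation of $\sBR$ on the states reachable from any one $v$. But these sets of states overlap. For example, if $\varphi(\alpha)=\min\{\alpha(0),1\}$, then $\{0\mapsto1,1\mapsto1\}$ is reached in one step from both $\{0\mapsto1\}$ and $\{1\mapsto1\}$. We shall make the solutions agree on overlaps by construction.

\begin{definition}
Let $A\subseteq\dom(u)$ and $l:=|\dom(u)|-|A|$. Put $A_0:=A$, $a_i:=\hat\varphi(u|_{A_i})$ and $A_{i+1}:=A_i\cup\{a_i\}$. We call $A$ a \emph{root} of $u$ if $a_i\in\dom(u)\setminus A_i$ for all $i<l$, and in that case we set
\[
s(u,A):=\pair{u(a_0),\ldots,u(a_{l-1})}.
\]
Being a root is decidable, and $\dom(u)$ is always a root. Identifying finite sets with their codes, we let $\rho(u)$ be the least root of $u$.
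\end{definition}

\begin{lemma}\label{lem-root}
Let $A$ be a root of $u$, and put $v=u|_A$ and $s=s(u,A)$.
\begin{enumerate}[(a)]
\item $s$ is live for $v$, and $v[s]=u$.
\item If $u$ is not terminal and $u'=u\oplus(\hat\varphi(u),x)$, then $A$ is a root of $u'$, with $u'|_A=v$ and $s(u',A)=s\ast x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $i\leq l$ we have $v[\seg{\hat s}{i}]=u|_{A_i}$. For $i<l$ this state is not terminal, as $a_i\notin A_i$. By counting, $A_l=\dom(u)$. This proves (a).

For (b), $u$ and $u'$ have the same restriction to every subset of $\dom(u)$. By induction they therefore generate the same sets $A_0,\ldots,A_l$ from $A$. The one further point to be checked for $u'$ is $a_l=\hat\varphi(u)$. It lies in $\dom(u')\setminus A_l$, and $u'(a_l)=x$.
\end{proof}

So $\rho$ never increases along a recursive call. While it stays constant we use bar recursion, and when it drops we use a value defined earlier.

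\begin{proof}[Proof of Theorem \ref{thm-sBR}]
For $c\colon\NN$, $f\colon X^\dagger\to R$ and $v\colon X^\dagger$, let $G_{c,f,v}:=\BR^{H,\zero,\omega_v}_{X,R}$, where
\[
H_s(p):=\begin{cases}
f(v[s])&\text{if }\rho(v[s])<c\\
b(v[s])&\text{if $\rho(v[s])\geq c$ and $v[s]$ is terminal}\\
h_{v[s]}(p)&\text{otherwise.}
\end{cases}
\]
Define $F_c\colon X^\dagger\to R$ by primitive recursion on $c$:
\[
F_0(u):=\zero_R,\qquad F_{c+1}(u):=\begin{cases}G_{c,F_c,u|_c}(s(u,c))&\text{if }\rho(u)=c\\F_c(u)&\text{otherwise.}\end{cases}
\]
Finally put $F(u):=F_{\rho(u)+1}(u)$. By induction on $c$,
\begin{equation}\label{eq-stable}
\rho(u)<c\ \to\ F_c(u)=F(u).
\end{equation}

We show that $F$ satisfies the equation of $\sBR^{h,b,\varphi}$. Given $u$, write $c=\rho(u)$, $v=u|_c$, $s=s(u,c)$ and $G=G_{c,F_c,v}$. By Lemmas \ref{lem-root}(a) and \ref{lem-live},
\[
F(u)=G(s)=\begin{cases}b(u)&\text{if $u$ is terminal}\\h_u(\lambda x\,.\,G(s\ast x))&\text{otherwise.}\end{cases}
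\]
By extensionality it remains to prove, when $u$ is not terminal, that $G(s\ast x)=F(u')$ for every $x$, where $u'=u\oplus(\hat\varphi(u),x)$. Note that $s\ast x$ is live for $v$ and that $v[s\ast x]=u'$. By Lemma \ref{lem-root}(b) we have $\rho(u')\leq c$, so there are two cases.
\begin{itemize}
\item If $\rho(u')<c$, then Lemma \ref{lem-live} and the first clause of $H$ give $G(s\ast x)=F_c(u')$. This is $F(u')$ by (\ref{eq-stable}).
\item If $\rho(u')=c$, then $F(u')=G_{c,F_c,u'|_c}(s(u',c))$. This is $G(s\ast x)$ by Lemma \ref{lem-root}(b).\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem \ref{thm-main}. In particular, an arbitrary model of $\EHA$, whether or not it satisfies any choice principle, contains a recursor $\sBR_{X,R}$ if and only if it contains a recursor $\BR_{X,R}$.

\subsection{Closure of $\T$ under the symmetric rule}
\label{sec-closure}

From now on we work in the Kleene--Kreisel continuous functionals $\modcont$, and reason classically. This is a model of $\BR$, and it contains all sequences of its elements of any given type \cite{Troelstra}. A functional is now called definable from others if it is denoted by a closed term of $\T$ with constants for them.

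Schwichtenberg's theorem \cite{Schwichtenberg}, in the uniform form proved by Oliva and Steila \cite{OS}, says that if $Z$ is $\NN$ or $\NN\to\NN$, and $\psi\colon Z^\NN\to\NN$ is a closed term of $\T$, then $\lambda h,b,s\,.\,\BR^{h,b,\psi}_{Z,R}(s)$ is definable in $\T$ for every $R$. Because our construction preserves types, this transfers to $\sBR$.

\begin{corollary}
If $X$ has level at most $1$ and $\varphi\colon X^\NN\to\NN$ is a closed term of $\T$, then $\lambda h,b,u\,.\,\sBR^{h,b,\varphi}_{X,R}(u)$ is definable in $\T$.
\end{corollary}

\begin{proof}
Every type of level at most $1$ is a retract of $\NN\to\NN$ with $r(\zero)=\zero$. By the construction in Lemma \ref{lem-retract}, the quoted theorem therefore holds for all such $Z$. It also holds uniformly for controls $\psi(z,\cdot)\colon X^\NN\to\NN$ with a parameter $z\colon P$ of level at most $1$ (cf.\ \cite{Kohlenbach99}). To see this, take $Z=P\times X$ and the closed control $\lambda\gamma\,.\,\psi(\pi_0\gamma(0),\lambda i\,.\,\pi_1\gamma(i+1))+1$, and represent $s$ by $\pair{(z,\zero),(\zero,s_0),\ldots,(\zero,s_{|s|-1})}$. The stopping condition becomes $\psi(z,\hat s)<|s|$, as required.

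The term constructed for Theorem \ref{thm-sBR} uses $\BR$ in three places, always branching over $X$: in $I$, in $Q$, and in $G_{c,f,v}$. Apart from $\varphi$, the parameters of the three controls are, respectively, $g$ and the chain; the chain; and $v$. All of these have level at most $1$. The first control is a term of $\T$, the second is a term of $\T$ in $I$, and the third is a term of $\T$ in $L$. So the three uses can be eliminated in this order.
\end{proof}

\section{Discrete index types}
\label{sec-discrete}

Following Escard\'o \cite{Escardo}, the discrete types $D$ and the compact types $C$ are generated by
\[
D::=\BB\mid\NN\mid D\times D\mid C\to D,\qquad\qquad C::=\BB\mid C\times C\mid D\to C.
\]
We represent a finite partial function from $D$ to $X$ by a list $u\colon(D\times X)^\ast$. Its domain is the set of first components, and $\hat u(d)$ is the value in the first pair with index $d$, or $\zero_X$ if there is none. For $\varphi\colon(D\to X)\to D$, the recursor proposed in \cite[Section 6.1]{OP} then has the equation
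\begin{equation}\label{eq-D}
\sBR[D]^{h,b,\varphi}_{X,R}(u)=\begin{cases}b(u)&\text{if }\hat\varphi(u)\in\dom(u)\\h_u(\lambda x\,.\,\sBR[D]^{h,b,\varphi}_{X,R}(u\ast(\hat\varphi(u),x)))&\text{otherwise.}\end{cases}
\end{equation}

The fan functional $\FAN\in\modcont$ sends $\xi\colon\BB^\NN\to\NN$ to the least $M$ such that $\xi(\beta)$ depends only on $\seg{\beta}{M}$. By a theorem of Tait, $\FAN$ is not S1--S9 computable in $\modcont$ (see \cite{GH}), whereas $\BR$ is S1--S9 computable at all types (see \cite{BO}). Hence $\FAN$ is not definable from $\BR$.

Call a discrete type \emph{large} if $\NN$ occurs in it within the domain of a function type. The simplest example is $E:=\BB^\NN\to\BB$.

\begin{theorem}\label{thm-discrete}
Let $D$ be discrete, $X$ arbitrary and $R$ numerical. Then (\ref{eq-D}) has a unique solution in $\modcont$, and the following hold.
\begin{enumerate}[(a)]
\item If $D$ is Boolean, then $\sBR[D]_{X,R}$ is definable in $\T$.
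\item If $D$ is neither Boolean nor large, then $\sBR[D]_{X,R}$ is interdefinable with $\BR_{X,R}$.
\item If $D$ is large, then $\sBR[D]_{X,R}$ is interdefinable with the pair $(\BR_{X,R},\FAN)$. In particular, it is not definable from Spector's bar recursion of any types.
\end{enumerate}
\end{theorem}

We begin with the structure of the types. Part (iv) below makes explicit that the enumerability of discrete types \cite{Escardo} needs only $\FAN$.

\begin{lemma}\label{lem-types}
\begin{enumerate}[(i)]
\item A discrete type which is neither Boolean nor large is isomorphic to $\NN$ in $\T$.
\item If $C$ is compact and not Boolean, then $\BB^\NN\ret C$.
\item If $D$ is large, then $E\ret D$.
\item If the terms $e,r$ may use $\FAN$, then $C\ret\BB^\NN$ for every compact $C$, $D\ret\NN$ for every discrete $D$, and $\NN\ret E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A type as in (i) is built from $\BB$ and at least one copy of $\NN$ by finite products and finite powers, so it is isomorphic to $\NN$.

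We prove (ii) and (iii) by simultaneous induction. Factors and codomains are retracts, so only function types whose domain is not Boolean need attention. For a discrete type $C\to D'$ we have $\BB^\NN\ret C$ and $\BB\ret D'$, so $E\ret(C\to D')$. For a compact type $D\to C'$ it suffices to show that $\BB^\NN\ret(D\to\BB)$. This is clear if $D\cong\NN$. If $D$ is large, then $\BB^\NN\ret(E\to\BB)\ret(D\to\BB)$, where the first retract is given by $e(\beta)=\lambda d\,.\,d(\beta)$ and $r(f)=\lambda n\,.\,f(\lambda\beta\,.\,\beta(n))$.

For (iv), a functional $\xi\colon\BB^\NN\to\NN$ is recovered from the table of its values on the sequences $\hat s$ with $|s|=\FAN(\xi)$. So $(\BB^\NN\to\NN)\ret\NN$. Together with $(\NN\to\BB^\NN)\cong\BB^\NN\cong\BB^\NN\times\BB^\NN$ and $\NN\times\NN\cong\NN$, this gives the first two claims by simultaneous induction. For the last, use $e(n)=\lambda\beta\,.\,\beta(n)$ and $r(d)=\max\{\FAN(d),1\}-1$.
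\end{proof}

\begin{lemma}\label{lem-upper}
If $e\colon D\to\NN$ is an injection in $\modcont$, then (\ref{eq-D}) has a unique solution, and this is definable from $e$ and $\BR_{X,R}$.
\end{lemma}

\begin{proof}
For a list $u$, let $u^\circ\colon X^\dagger$ be the partial function obtained by applying $e$ to its indices, and let $\varphi^\circ(\gamma):=e(\varphi(\gamma\circ e))$. Then $\hat u=\widehat{u^\circ}\circ e$ and $\varphi^\circ(\widehat{u^\circ})=e(\hat\varphi(u))$. So $u$ is terminal for $\varphi$ exactly when $u^\circ$ is terminal for $\varphi^\circ$. Define $v[s]$ and liveness for lists as before, appending a pair at each nonterminal step. Then $(v[s])^\circ=v^\circ[s]$.

Let $G_v:=\BR^{H,\zero,\omega_{v^\circ}}_{X,R}$, where $\omega$ is formed from $\varphi^\circ$, and $H_s(p)$ is $b(v[s])$ if $v[s]$ is terminal and $h_{v[s]}(p)$ otherwise. Given $u$, let $v$ be its shortest initial segment such that $u=v[s]$ for some live $s$. This $s$ must list the values in the remainder of $u$, so the condition is decided by comparing indices using $e$. Put $F(u):=G_v(s)$.

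Suppose that $u$ is not terminal and $u'=u\ast(\hat\varphi(u),x)$. An initial segment of $u$ satisfies the condition for $u'$ if and only if it does so for $u$. Hence $F(u')=G_v(s\ast x)$. By Lemma \ref{lem-live}, $F$ solves (\ref{eq-D}).

If two solutions differ at $u$, then $u$ is not terminal and they differ at some $u\ast(\hat\varphi(u),x)$. Iterating this gives a $\varphi^\circ$-chain which never halts, contrary to Theorem \ref{thm-bound}.
\end{proof}

By Lemmas \ref{lem-types}(iv) and \ref{lem-upper}, $\sBR[D]$ exists and is unique for every discrete $D$. The main point is now the following.

\begin{lemma}\label{lem-fan}
$\FAN$ is definable from $\sBR[E]_{X,R}$.
\end{lemma}

\begin{proof}
Define the orbit $(A_i)$ of $\theta\colon(E\to\BB)\to E$ as before. Take the control $\lambda f\,.\,\theta(\tau\circ f)$, with $b=0$ and $h_u(p)=1+p(\one_X)$, computing with numbers through $\NN\ret R$. As in Lemma \ref{lem-HK}, the value of $\sBR[E]$ at the empty list is the least $i$ with $\theta(A_i)\in A_i$. Given $\xi\colon\BB^\NN\to\NN$ with $M=\FAN(\xi)$, we construct $\theta$ primitive recursively from $\xi$ so that this $i$ is $M+1$.

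Identify $E$ with $\BB^\NN\times\BB^\NN\to\BB$, and define $d_n\colon E$ by
\[
d_n(\beta,\beta')=1\quad\text{iff}\quad\xi(\seg{\beta}{n}\ast\beta')\neq\xi(\beta).
\]
For $n\geq M$ we have $d_n=\zero$. Let $n<M$. Then $d_n$ does not depend on $\beta'(j)$ for $j\geq M-n$. It does depend on $\beta'(M-1-n)$. Indeed, by minimality of $M$ there are $\gamma,\gamma'$ which differ only at $M-1$ and have $\xi(\gamma)\neq\xi(\gamma')$, and then $d_n(\gamma,\lambda j\,.\,\gamma(n+j))=0$ while $d_n(\gamma,\lambda j\,.\,\gamma'(n+j))=1$. It follows that $d_0,\ldots,d_M$ are pairwise distinct.

We want $\theta(f)$ to be the first $d_n$ with $f(d_n)=0$. We avoid an unbounded search by the familiar device of moving it inside the argument of $\xi$. Let $\theta(f)(\beta,\beta')=1$ iff $\xi(\zeta)\neq\xi(\beta)$, where
\[
\zeta(j):=\begin{cases}\beta'(j-n)&\text{for the least $n\leq j$ with $f(d_n)=0$, if there is one}\\\beta(j)&\text{otherwise.}\end{cases}
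\]
This is a term of $\T$. If $n$ is least with $f(d_n)=0$, then $\zeta=\seg{\beta}{n}\ast\beta'$ and $\theta(f)=d_n$. If there is no such $n$, then $\zeta=\beta$ and $\theta(f)=\zero=d_M$. By induction, $A_i=\{d_0,\ldots,d_{i-1}\}$ and $\theta(A_i)=d_i\notin A_i$ for $i\leq M$. The set $A_{M+1}$ contains every $d_n$, so $\theta(A_{M+1})=d_M\in A_{M+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-discrete}]
If $D$ is Boolean with $k$ elements, then equality on $D$ is definable in $\T$ and every branch of (\ref{eq-D}) ends after at most $k$ calls. Unfolding the equation $k+1$ times proves (a). In (b) and (c), the definability of $\sBR[D]_{X,R}$ follows from Lemma \ref{lem-upper} and Lemma \ref{lem-types}(i),(iv).

For the converses we make two observations. First, if $D'\ret D$ via $e,r$, then $\sBR[D']_{X,R}$ is definable from $\sBR[D]_{X,R}$, $e$ and $r$. Indeed, letting $e$ and $r$ act on the indices of a list, one unfolding shows that
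\[
\lambda u\,.\,\sBR[D]^{\lambda v.h_{rv},\ b\circ r,\ \lambda f.e(\varphi(f\circ e))}(eu)
\]
solves the equation of $\sBR[D']^{h,b,\varphi}$.

Second, $\sBR[\NN]_{X,R}$ defines $\BR_{X,R}$. To see this, let $u^\circ$ be the partial function represented by the list $u$. Then $\lambda u\,.\,\sBR^{h,b,\varphi}(u^\circ)$ solves (\ref{eq-D}) with parameters $\lambda u\,.\,h_{u^\circ}$, $\lambda u\,.\,b(u^\circ)$ and $\varphi$, so by uniqueness it is an instance of $\sBR[\NN]$. A list representing a given finite partial function can be computed in $\T$. Thus we obtain $\sBR_{X,R}$, and Theorem \ref{thm-BR} applies.

These observations prove (b). If $D$ is large, the first observation and Lemma \ref{lem-types}(iii) give $\sBR[E]_{X,R}$, and Lemma \ref{lem-fan} gives $\FAN$. With $\FAN$ we have $\NN\ret E$, so we obtain $\sBR[\NN]_{X,R}$ and then $\BR_{X,R}$.
\end{proof}

\section{Final remarks}

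Theorem \ref{thm-main} shows that choosing the order of updates on demand costs nothing in types or in axioms: a program that uses $\sBR_{X,R}$ is a program in $\T+\BR_{X,R}$, and its verification carries over. Theorem \ref{thm-discrete} marks the limit of this phenomenon, since passing to higher discrete index types adds precisely the fan functional.

Our translations concern definability, and we make no claim that they preserve running time. We have also kept the full extensionality of \cite{OP}, and have assumed that $R$ is numerical. The latter holds for every finite type over $\NN$, and is what makes Lemma \ref{lem-HK} available. We leave open whether the equivalence persists for result types such as $\BB$.

\end{document}
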